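\documentclass[pra,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{times}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Tan Relations in Dilute Bose Gases without the Loop Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tan relations are proved for the ground state of a Bose gas with a
bounded repulsive potential of finite range, in the thermodynamic limit
at small density $n$.  The adiabatic and pressure relations are shown to
hold up to terms of order $n^3$.  The $1/k^4$ tail and the energy
relation are obtained with explicit errors, almost down to the inverse
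healing length.  As an application, the Lee-Huang-Yang correction to the
contact is established.  Neither perturbation theory nor condensation is
assumed.
\end{abstract}

\maketitle

Tan \cite{Tan} discovered that a single number, the contact $C$, ties
the short-distance structure of a Fermi gas to its thermodynamics.  It
is the coefficient of the tail $C/k^4$ of the momentum distribution
$n(k)$, and it enters a formula for the energy in terms of $n(k)$.  It
also fixes the response of the energy to a change in the scattering
length $a$, and the departure of the pressure from its scale-invariant
value.  Braaten and Platter \cite{BP} traced these relations to the
operator product expansion, and Zhang and Leggett \cite{ZL} to the
factorization of the two-body density matrix at short distances.

Combescot \textit{et al.}\ \cite{CAL} carried the relations over to
bosons.  Schakel \cite{Schakel} verified them for the dilute Bose gas to
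one loop and computed the contact to that order, and the contact of a
condensate has since been measured \cite{Wild}.  For bosons, however,
the relations cannot be taken for granted.  In the zero-range model,
three-body correlations modify them and can destroy the convergence of
the integral in the energy relation \cite{BKP,WC}.  They have been
proved for $N+1$ fermions with point interactions \cite{MS}, and the
tail has been derived within Lieb's approximate equation for the Bose
gas \cite{CJL}.  For the Bose gas itself, the Lee-Huang-Yang energy
\cite{LHY} is now a theorem \cite{YY,BCS,FS}.  Very recent preprints
\cite{OAI} establish Bogoliubov's depletion and, for hard spheres, the
leading momentum distribution on the scale of the inverse healing
length.  These results give neither the tail at larger wave numbers nor
the correction to the contact.  In particular, the energy expansion
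cannot simply be differentiated.  Concavity turns an error $D$ in the
energy density into an error $nD^{1/2}$ in its derivative, which hides
the correction unless $D=o(n^3)$.

In this note, we derive the Tan relations from the many-body
Schr\"odinger equation, with bounds on the errors, and then use them to
determine the contact.  The only result on the Bose gas that we take
from the literature is an upper bound on the energy, and it is needed
only for the value of the contact.

Consider $N$ bosons in a periodic cube of side $L$, with Hamiltonian
\begin{equation}
H=-\frac{\hbar^2}{2m}\sum_i\nabla_i^2+\sum_{i<j}v(x_i-x_j).
\end{equation}
The potential $v$ is nonnegative, bounded, radial and of finite range,
with scattering length $a>0$.  It need not be weak.  Its range is our
unit of length.  The ground state $\Psi$ is unique, positive and
translation invariant, with energy $E_N=\cE L^3$.  Let $f(r)$ be the
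zero-energy scattering solution, which increases from $f(0)>0$ and
equals $1-a/r$ for $r\geq1$.  We define the contact and a form factor by
\begin{equation}
\label{def}
C\equiv\left(\frac{4\pi a}{f(0)}\right)^2
\langle\psi^\dagger\psi^\dagger\psi\psi\rangle ,\qquad
\Omega(k)\equiv\frac{\int\dd^3r\,vf\,\ee^{-\mathrm{i}\mathbf{k}\cdot\br}}
{\int\dd^3r\,vf}=1+O(k^2),
\end{equation}
where the four fields are at the same point.  The first formula is the
finite-range counterpart of the one in Ref.~\cite{BP}.

Throughout, $v$ is fixed, $n=N/L^3$ is small, and $L$ is sufficiently
large depending on $n$, so that the thermodynamic limit is taken first.
The letter $K$ denotes constants independent of $n$ and $L$.  We fix an
arbitrarily small $\eta>0$, put $k_0\equiv n^{1/2-\eta}$, and write
$\Ot(X)$ for a quantity bounded by $Kn^{-c\eta}X$, with $c$ a pure
number.  The symbol $\int_k$ stands for $\int\dd^3k/(2\pi)^3$, or for
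$L^{-3}\sum_{\mathbf{k}}$ when applied to $n(k)$ or to the static
structure factor $S(k)\geq0$, with $S(0)=0$.

Our first result is that for $k_0\leq k\leq1$
\begin{eqnarray}
\label{tail}
n(k)&=&\frac{C\,\Omega^2(k)}{k^4}+\Ot\left(\frac{n^3}{k^6}\right),\\
\label{stail}
n[S(k)-1]&=&\frac{C}{8k}-\frac{C}{2\pi ak^2}+O(n^2)
+\Ot\left(\frac{n^3}{k^4}\right).
\end{eqnarray}
Both hold after integration over any spherical shell in this range whose
thickness exceeds a fixed, arbitrarily high power of $n$.  The error in
Eq.~(\ref{tail}) has the size of the next term, $-4(4\pi an)^3/k^6$, of
Bogoliubov's distribution, and Eq.~(\ref{stail}) is the bosonic form of
the relation of Ref.~\cite{HLD}.  Second, with
$\epsilon(k)=\hbar^2k^2/2m$ and $k_0\leq\Lambda\leq1$, the energy
relation holds in the form
\begin{equation}
\label{tan}
\cE=\int_{k<\Lambda}\epsilon(k)\left[n(k)-\frac{C}{k^4}\right]
+\frac{\hbar^2C}{8\pi ma}+O(n^2\Lambda^3)
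+\Ot\left(\frac{n^3}{\Lambda}\right).
\end{equation}
For $\Lambda=n^{1/4}$ the error is $\Ot(n^{11/4})$, well below the
Lee-Huang-Yang term.  Third, the contact is
\begin{equation}
\label{C}
C=(4\pi an)^2\left[1+\frac{64}{3}\left(\frac{a^3n}{\pi}\right)^{1/2}
+\Ot\left(n^{1/2+1/150}\right)\right].
\end{equation}
Finally, the adiabatic and pressure relations hold as
\begin{equation}
\label{adiabatic}
\frac{\dd\cE}{\dd\lambda}=\frac{\hbar^2C}{8\pi ma^2}
\frac{\dd a}{\dd\lambda}+O(n^3),\qquad
P=\frac23\cE+\frac{\hbar^2C}{24\pi ma}+O(n^3).
\end{equation}
Here the derivative is taken along $v+\lambda v_1$ at $\lambda=0$, with
$v_1$ any bounded radial function of finite range.  For the pressure
$P=-\partial E_N/\partial L^3$ we assume $v$ to be continuously
differentiable.

For the derivation we set $\hbar^2/2m=1$ and abbreviate
$\alpha\equiv4\pi a$, $\cC\equiv C/\alpha^2$ and $\omega\equiv1-f$.
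Then $0\leq\omega\leq a/r$, its Fourier transform is
$\hat\omega=\alpha\Omega/k^2$, and
\begin{equation}
\label{scat}
\alpha=\int\dd^3r\left(|\nabla f|^2+\tfrac12vf^2\right).
\end{equation}
Functions on the box are regarded as periodic functions on all of space.
The periodic images of $v$ affect the two-body formulas below only
through Brownian paths that travel a distance of order $L$.  Such
contributions vanish as $L\to\infty$ and are dropped, as are the
differences between sums and integrals of explicit functions.

We begin by showing that, at all positions,
\begin{equation}
\label{apriori}
\rho_j\equiv\|\Phi_j\|^2\leq K_jn^j,\qquad
\Phi_j\equiv\psi(x_1)\cdots\psi(x_j)\Psi .
\end{equation}
Let $\cH\equiv H-E_N$ and $\mu\equiv n\int v$.  Adding a particle with a
constant wave function costs at most the energy $\mu$, and the bosonic
ground state is also the lowest state without symmetry constraint.
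Hence $\cH\geq-j\mu$ on states of $N-j$ particles.  Put $\xi=n^{-1/2}$,
$\cN=\sum_i\ee^{-|x_i|/\xi}$ and $u_i^2=\ee^{-|x_i|/\xi}\cN^{j-1}$,
where $|x|$ is the distance on the torus.  The gradient in all
coordinates obeys $|\nabla u_i|\leq ju_i/\xi$.  The identity
$\langle u_i\Psi,\cH u_i\Psi\rangle=\langle|\nabla u_i|^2\rangle$
therefore gives
\begin{equation}
\label{one}
\Bigl\langle u_i\Psi,\Bigl[-\nabla_i^2+\sum_{l\neq i}v(x_i-x_l)\Bigr]
u_i\Psi\Bigr\rangle\leq K_jn\langle u_i^2\rangle .
\end{equation}
Divide the box into cubic cells $Q$ of side $\ell\geq2$.  For any
function $u$ and any $y\in Q$,
\begin{equation}
\ell^{-3}\int_Q|u|^2\leq K\int_Q\dd^3x
\left[|\nabla u|^2+v(x-y)|u|^2\right].
\end{equation}
Indeed, the Sobolev-Poincar\'e inequality bounds $\|u-\bar u\|_6^2$,
with $\bar u$ the mean, by the gradient term uniformly in $\ell$.  Since
$\int_Qv(x-y)\,\dd^3x\geq\frac18\int v$, the right side then bounds
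$|\bar u|^2$ as well.  Now take for $\ell^{-3}$ a sufficiently large
multiple of $n$.  By Eq.~(\ref{one}), at least half of
$\langle u_i^2\rangle$ comes from configurations in which particle $i$
is alone in its cell.  Such particles contribute at most
$K(\xi/\ell)^3$ to $\cN$.  Summing over $i$, we find
$\langle\cN^j\rangle\leq K_jn\xi^3\langle\cN^{j-1}\rangle$, and so
$\langle\cN^j\rangle\leq K_j(n\xi^3)^j$.  (Related moment bounds for
hard spheres are used in Ref.~\cite{OAI}.)

To convert this into a pointwise bound, in the spirit of
Ref.~\cite{HO}, we discard the interactions of one particle in the
Feynman-Kac formula.  With $g_t$ the kernel of $\ee^{t\nabla^2}$, this
gives for any nonnegative wave function $\Phi$
\begin{equation}
\label{FK}
\psi(x)\ee^{-t\cH}\Phi\leq\int\dd^3y\,g_t(x-y)\ee^{-t\cH}\psi(y)\Phi,
\qquad
\ee^{-t\cH}\psi^\dagger(x)\Phi\leq\int\dd^3y\,g_t(x-y)
\psi^\dagger(y)\ee^{-t\cH}\Phi .
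\end{equation}
Apply the first inequality $j$ times to $\Psi=\ee^{-t\cH}\Psi$, with
$t=\xi^2$.  It shows that $\rho_j$ is at most $\ee^{2j\mu t}$ times its
convolution with $g_t$ in each variable.  As
$g_t(x)\leq K\xi^{-3}\ee^{-|x|/\xi}$, H\"older's inequality and
translation invariance bound this by $K_j\xi^{-3j}\langle\cN^j\rangle$,
which proves Eq.~(\ref{apriori}).

We next show that the pair amplitude $\Phi_2(x,y)$ factorizes.  Let
$\bR=(x+y)/2$, $\br=x-y$, $h=-2\nabla_\br^2+v$, and $\cK=\cH+5\mu$,
which is positive on states of $N-2$ particles.  With
$W(x)=\int\dd^3x'\,v(x-x')\psi^\dagger(x')\psi(x')$, the Schr\"odinger
equation reads
\begin{equation}
\label{schr}
\left(h-\tfrac12\nabla_\bR^2+\cK\right)\Phi_2=\Sigma
\equiv[5\mu-W(x)-W(y)]\Phi_2,\qquad
\Phi_2=\int_0^\infty\dd\tau\,\ee^{-\tau h}\ee^{\tau\nabla_\bR^2/2}
\ee^{-\tau\cK}\Sigma .
\end{equation}
By the second inequality in Eq.~(\ref{FK}),
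\begin{equation}
0\leq\ee^{-\tau\cH}W(x)\Phi_2\leq\int\dd^3z\,\psi^\dagger(z)Z(z),\qquad
Z(z)=\int\dd^3x'\,g_\tau(z-x')v(x-x')\ee^{-\tau\cH}\Phi_3(x',x,y).
\end{equation}
The squared norm of the upper bound is
$\int\|Z(z)\|^2+\iint\langle\psi(z')Z(z),\psi(z)Z(z')\rangle$.
Equations~(\ref{apriori}) and (\ref{FK}) bound $\|Z(z)\|$ by
$Kn^{3/2}\ee^{3\mu\tau}$ and $\|\psi(z')Z(z)\|$ by $Kn^2\ee^{4\mu\tau}$,
each times $(g_\tau*v)(z-x)$.  Since
$\|g_\tau*v\|_2\leq K(1+\tau)^{-3/4}$, it follows that, uniformly in $x$
and $y$,
\begin{equation}
\label{source}
\|\ee^{-\tau\cK}\Sigma\|\leq\beta(\tau)\equiv K\ee^{-\mu\tau}
\left[n^2+n^{3/2}(1+\tau)^{-3/4}\right],\qquad
\int_0^\infty\dd\tau\,\tau^{-1/2}\beta(\tau)\leq Kn^{3/2}.
\end{equation}

The two-body evolution drives a function $u$ with $|u|\leq1$ towards a
multiple of $f$.  With $u_\tau\equiv\ee^{2\tau\nabla^2}u$,
\begin{equation}
\label{heat}
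\left|\ee^{-\tau h}u(\br)-u_\tau(0)f(r)\right|\leq K(1+r)\tau^{-1/2}.
\end{equation}
To see this, let $b_s$ be a Brownian path with generator $2\nabla^2$
that starts at $\br$ and is killed at the rate $v$, at a time
$\varsigma$.  Then
$\ee^{-\tau h}u(\br)=u_\tau(\br)-
\mathbf{E}[u_{\tau-\varsigma}(b_\varsigma);\varsigma\leq\tau]$,
where $\mathbf{E}$ is the average over paths.  The probability of ever
being killed is $\omega(r)$, and that of being killed after time $s$ is
$\ee^{-sh}\omega\leq\ee^{2s\nabla^2}\omega\leq Ks^{-1/2}$.  Hence
$\mathbf{E}[\min(\varsigma/\tau,1);\varsigma<\infty]\leq K\tau^{-1/2}$.
Equation~(\ref{heat}) follows because $|b_\varsigma|\leq1$ and
$|u_{\tau-s}(b)-u_\tau(0)|\leq K(|b|\tau^{-1/2}+s/\tau)$ for
$0\leq s\leq\tau$.

Applying $\nabla_\bR$ or $\cK^{1/2}$ under the integral in
Eq.~(\ref{schr}) likewise costs a factor $K\tau^{-1/2}$, at the expense
of halving $\tau$ in $\beta$.  The vector
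$A(\bR,\br)\equiv\Phi_2/f(r)$ thus satisfies
\begin{equation}
\label{lip}
\|\nabla_\bR A\|+\|\cK^{1/2}A\|\leq Kn^{3/2},\qquad
\|A(\bR,\br)-A(\bR,0)\|\leq Kn^{3/2}(1+r).
\end{equation}
Write $A_0=A(\bR,0)$, so that $\|A_0\|^2=\cC$ by Eq.~(\ref{def}).  The
overlap $\langle A_0,\Phi_2\rangle$ depends only on $\br$.  After an
integration by parts in $\bR$, Eq.~(\ref{schr}) gives
\begin{equation}
h\langle A_0,\Phi_2\rangle=\langle A_0,\Sigma\rangle
-\langle\cK^{1/2}A_0,\cK^{1/2}\Phi_2\rangle
-\tfrac12\langle\nabla_\bR A_0,\nabla_\bR\Phi_2\rangle=O(n^3).
\end{equation}
For the first term we used that the matrix elements of $W$ are integrals
of $v$ against products of two amplitudes $\Phi_3$.  If $w(r)$ is the
angular average of $\langle A_0,A\rangle$, this says that
$(r^2f^2w')'=O(n^3r^2)$.  Since $w(0)=\cC$, we obtain
$w=\cC+O(n^3r^2)$.  Together with
$\|A\|^2=2\langle A_0,A\rangle-\cC+\|A-A_0\|^2$, this yields
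\begin{equation}
\label{pair}
\overline{\rho_2}(r)=\cC f^2(r)+O\left(n^3(1+r^2)\right),
\end{equation}
where the bar denotes the average over rotations.  We also need the
Green functions
$G_j(X,X')\equiv\langle\Phi_j(X),\ee^{-2t\cH}\Phi_j(X')\rangle$, which
obey $0\leq G_j\leq K_jn^j$ for $nt\leq1$.  We have
$|\langle A,(1-\ee^{-2t\cK})A'\rangle|\leq
2t\|\cK^{1/2}A\|\,\|\cK^{1/2}A'\|$ and
$2\langle A,A'\rangle=\|A\|^2+\|A'\|^2-\|A-A'\|^2$.
Equations~(\ref{lip}) and (\ref{pair}) therefore imply
\begin{equation}
\label{G2}
\overline{G_2}=\cC f(r)f(r')+O\left(n^3(1+t+d^2)\right)
\end{equation}
for $nt\leq1$, where $d$ is the diameter of the set of four arguments.

To pass to wave numbers, we use a Mayer expansion for Brownian paths
\cite{Ginibre}, but only over a finite time $t$ and to a finite order.
Insert $\Psi=\ee^{-t\cH}\Psi$ on both sides of
$\gamma(x-y)=\langle\psi(x)\Psi,\psi(y)\Psi\rangle$, and apply the
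Feynman-Kac formula.  Each of the $N-1$ particles that are integrated
over becomes a line in the time interval $[-t,t]$.  There are two more
lines, the roots, which at time zero are at $x$ and $y$.  One lives on
$[-t,0]$ and the other on $[0,t]$.  For $\rho_2(x-y)$ the same
construction gives two roots living on all of $[-t,t]$.  In both cases
the weight is $\prod(1-\zeta_{il})$, taken over pairs of lines, where
$1-\zeta_{il}=\exp[-\int\dd\tau\,v(b_i-b_l)]$ and the integral runs over
their common time interval.  For fixed shapes of the paths, and with
$x_l$ the position of line $l$ at time zero,
\begin{equation}
\label{bond}
0\leq\zeta_{il}\leq\min(1,Kt),\qquad\int\dd^3x_l\,\zeta_{il}\leq Kt .
\end{equation}

Multiply out the weight into graphs, and let $j$ be the number of lines,
other than the roots, that are connected to a root.  The sum over the
graphs on all remaining lines restores $\ee^{-2t\cH}$.  Keeping the
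terms with $j\leq J$, we obtain
\begin{equation}
\label{cluster}
\gamma(x-y)=\sum_{j=0}^J\frac1{j!}\sum_{\mathcal{G}}
\int\dd^3x_1\cdots\dd^3x_j\,
\mathbf{E}\Bigl[G_{j+1}\bigl(b(-t),b(t)\bigr)
\prod_{(il)\in\mathcal{G}}(-\zeta_{il})\Bigr]
+O\left(n(nt)^{J+1}\right).
\end{equation}
Here $\mathcal{G}$ runs over the graphs in which every line is connected
to a root, and $b(\pm t)$ are the end points of the lines.  The same
formula holds for $\rho_2$ with $G_{j+2}$ in place of $G_{j+1}$.  To
justify the remainder, generate the graphs in steps, starting from the
roots.  At each step, take a line that has been reached and multiply out
its factors with all lines not yet reached, using the Bonferroni
inequality
\begin{equation}
\Bigl|\prod_l(1-\zeta_l)-\sum_{|I|\leq I_0}\prod_{l\in I}(-\zeta_l)\Bigr|
\leq\sum_{|I|=I_0+1}\prod_{l\in I}\zeta_l ,
\end{equation}
where $J-I_0$ lines other than the roots have been reached so far.  The
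terms retained are exactly those with $j\leq J$.  In each remainder,
replace by one all unexpanded factors that involve a reached line.  What
is left is a forest of $J+1$ lines attached to the roots, times a Green
function.  Equation~(\ref{bond}) then gives the stated bound.

The graphs in Eq.~(\ref{cluster}) are of two kinds.  Suppose first that
the roots are not connected to each other.  Displace all lines in the
component of $x$, at time $\tau$, by $\mathbf{z}(1-|\tau|/t)$.  This
moves $x$ by $\mathbf{z}$ and changes neither the factors $\zeta$ of the
graph nor the end points.  It only multiplies the Wiener measure by a
Cameron-Martin factor, which for each half line with increment
$\Delta b$ is $\exp(\mathbf{z}\cdot\Delta b/2t-z^2/4t)$.  Since
Eq.~(\ref{bond}) is uniform in the shapes of the paths, such a graph is
a smooth function of $x-y$, with derivatives of order $l$ bounded by
$K_lt^{-l/2}$.  The condensate is hidden in these terms, and nothing
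else needs to be known about them.

If the roots are connected, we keep only a spanning tree, which has
$j+1$ bonds.  By Eq.~(\ref{bond}), both the $L^1$ norm in $x-y$ and the
supremum of the graph are at most $K(nt)^{j+1}$ for $\gamma$, and
$Kn(nt)^{j+1}$ for $\rho_2$.  (For the supremum, bound one bond between
the roots by $Kt$ instead of integrating it.)  Only the lowest connected
graph has to be evaluated, which has $j=1$ for $\gamma$ and $j=0$ for
$\rho_2$.  Both contain $G_2$, and after averaging over the direction of
$x-y$ we may insert Eq.~(\ref{G2}).  Wherever the bonds are nonzero, $d$
is at most $2$ plus the diameters of the paths, so that $d^2$ counts as
$K(1+t)$.  Because $\ee^{-th}f=f$, the term $\cC f(r)f(r')$ produces
\begin{equation}
\label{main}
\cC\,\bigl[(1-\ee^{2t\nabla^2})\omega\bigr]*
\bigl[(1-\ee^{2t\nabla^2})\omega\bigr]\quad\mbox{in }\gamma,\qquad
\cC\,\bigl[f^2-(\ee^{2t\nabla^2}f)^2\bigr]\quad\mbox{in }\rho_2 .
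\end{equation}

Now let $F(k)$ be smooth, radial and supported in
$\kappa/4\leq k\leq4\kappa$, with $k_0\leq\kappa\leq1/n$, and let
$\check F$ be its inverse Fourier transform.  Choose
$t=n^{-\eta}/\kappa^2$, so that both $nt$ and $1/\kappa^2t$ are at most
$n^\eta$, and integrate the expansions against $\check F$.  For any
given $M$, the remainder is below $Kn^M\|\check F\|_1$ if $J$ is large
enough.  So are the disconnected graphs, because $\check F$ is the $l$th
power of the Laplacian applied to a function of $L^1$ norm at most
$K_l\kappa^{-2l}\|\check F\|_1$.  The terms containing
$\ee^{2t\nabla^2}$ in Eq.~(\ref{main}) are equally negligible.  We are
left with
\begin{subequations}
\label{shell}
\begin{eqnarray}
\Bigl|\int_kF\left[n(k)-\cC\hat\omega^2\right]\Bigr|&\leq&
Kn^3t^2(1+t)\min\left(\|F\|_1,\|\check F\|_1\right)+Kn^M\|\check F\|_1,\\
\Bigl|\int\dd^3r\,\check F\left[\rho_2-\cC f^2\right]\Bigr|&\leq&
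Kn^3t(1+t)\|F\|_1+Kn^M\|\check F\|_1 .
\end{eqnarray}
\end{subequations}
Since $n(k)$ and $S(k)$ are nonnegative, a sharp edge in $F$ can be
handled by squeezing $F$ between two smooth functions that differ in a
layer whose thickness is a high power of $n$.  For these,
$\|\check F\|_1$ is at most an inverse power of $n$, which the choice of
$M$ absorbs.  This proves Eq.~(\ref{tail}).  It also proves
Eq.~(\ref{stail}), as the Fourier transform of $f^2-1$ is
$-2\alpha/k^2+2\pi^2a^2/k+O(1)$.

For the energy relation, we combine Eqs.~(\ref{scat}) and (\ref{pair})
to get $\cE-\alpha\cC=\int_kk^2[n(k)-\cC\hat\omega^2]+O(n^3)$, and split
the integral into smooth dyadic shells.  By Eq.~(\ref{shell}), a shell
contributes $\Ot(n^3/\kappa)$ for $\kappa\leq1$ and $\Ot(n^3/\kappa^2)$
for $1\leq\kappa\leq1/n$.  The region $k>1/n$ contributes $O(n^4)$,
because $\int_kk^4\hat\omega^2<\infty$ and $\int_kk^4n(k)\leq Kn^2$.
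The last bound follows from Eq.~(\ref{apriori}) and
$(-\nabla_x^2+\cH+\mu)\Phi_1=[\mu-W(x)]\Phi_1$, where $-\nabla_x^2$ and
$\cH+\mu$ are nonnegative and commute.  Let $\theta(k)$ be a smooth
cutoff of fixed shape that decreases from one at $k\leq\Lambda$ to zero
at $k\geq2\Lambda$.  Then, for $k_0\leq\Lambda\leq1$,
\begin{equation}
\label{sum}
\cE-\alpha\cC-\int_k\theta k^2\left[n(k)-\cC\hat\omega^2\right]
=\Ot(n^3/\Lambda),\qquad
\int\dd^3r\,\check\theta\left[\rho_2-\cC f^2\right]=\Ot(n^3/\Lambda).
\end{equation}
The second relation follows for $\Lambda\sim1$ from Eq.~(\ref{pair}),
and for smaller $\Lambda$ by removing dyadic shells.  In the first, one
more shell makes the cutoff sharp.  As
$k^2\hat\omega^2=\alpha^2/k^2+O(1)$, this is Eq.~(\ref{tan}).

We turn to the value of the contact.  Here we use the theorem of Basti,
Cenatiempo and Schlein \cite{BCS} that, for nonnegative radial
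potentials in $L^3$ with compact support, the energy density in the
thermodynamic limit satisfies, for small $n$,
\begin{equation}
\label{upper}
\cE\leq\cE_\mathrm{LHY}+Kn^{13/5},\qquad
\cE_\mathrm{LHY}\equiv\alpha n^2\left[1+\frac{128}{15}
\left(\frac{a^3n}{\pi}\right)^{1/2}\right].
\end{equation}
Introduce the nonnegative quantities $T\equiv\int_k\theta k^2n(k)$ and
$V\equiv n\int_k\theta S(k)$.  Since
$\int\check\theta\rho_2=n^2+V-n\int_k\theta$, the relations (\ref{sum})
become, for $\Lambda\leq n^{1/3}$,
\begin{equation}
\label{TV}
\cE=\alpha\cC+T-\alpha^2\cC\int_k\frac{\theta}{k^2}+\Ot(n^3/\Lambda),
\qquad
\cC=n^2+V-n\int_k\theta+2\alpha\cC\int_k\frac{\theta}{k^2}
+\Ot(n^3/\Lambda).
\end{equation}
For $\Lambda=k_0$ they give $\cE-\alpha n^2=T+\alpha V+\Ot(n^{5/2})$.
Equation~(\ref{upper}) then implies
\begin{equation}
\label{low}
T+V+|\cC-n^2|=\Ot(n^{5/2})\qquad(\Lambda=k_0).
\end{equation}
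This allows us to use, from here on, the Gaussian cutoff
$\theta=\ee^{-k^2/\Lambda^2}$ with $2k_0\leq\Lambda\leq n^{1/3}$.  It
differs from the previous cutoff by $O(k^2/\Lambda^2)$ at small $k$, and
the difference decays rapidly for $k>2\Lambda$.  Wave numbers below
$k_0$ change the left sides of Eq.~(\ref{sum}) by
$\Ot(n^{7/2}/\Lambda^2)$, by Eq.~(\ref{low}).  The shells above $k_0$
change them by $\Ot(n^3/\Lambda)$.  Equation~(\ref{TV}) therefore
remains valid.  In the same way, Eqs.~(\ref{tail}) and (\ref{low}),
with $\int_kk^4n(k)\leq Kn^2$ for $k>1$, give
\begin{equation}
\label{crude}
\int_k(1-\theta)n(k)=\Ot(n^{3/2}),\qquad V=\Ot(n\Lambda^3),
\end{equation}
where the bound on $V$ comes from Eq.~(\ref{TV}).

Let $E(k)=\sqrt{k^4+4\alpha nk^2}$ be the Bogoliubov spectrum, and put
$p_0\equiv[E(k)-k^2]/2n$ and $S_0\equiv k^2/E(k)$.  We need the two
standard integrals
\begin{equation}
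\int_k\left[np_0-\alpha n+\frac{\alpha^2n^2}{k^2}\right]
=\cE_\mathrm{LHY}-\alpha n^2,\qquad
\int_k\left[n(S_0-1)+\frac{2\alpha n^2}{k^2}\right]
=\frac{64}{3}n^2\left(\frac{a^3n}{\pi}\right)^{1/2}.
\end{equation}
Both integrands are $O(n^3/k^4)$, so that inserting $\theta$ costs
$O(n^3/\Lambda)$.  By Eq.~(\ref{low}), $\cC$ may be replaced with $n^2$
in front of the integrals in Eq.~(\ref{TV}).  We thus arrive at
\begin{eqnarray}
\label{EG}
\cE-\cE_\mathrm{LHY}&=&T+\alpha V-n\int_k\theta p_0+\Ot(n^3/\Lambda),\\
\label{CG}
\cC-n^2\left[1+\frac{64}{3}\left(\frac{a^3n}{\pi}\right)^{1/2}\right]
&=&V-n\int_k\theta S_0+\Ot(n^3/\Lambda).
\end{eqnarray}
It remains to show that $S$ may be replaced with $S_0$ in $V$.

For this we prove an inequality between $T$ and the density
fluctuations.  It is an uncertainty relation of the type considered by
Pitaevskii and Stringari \cite{PS}, suggested by the pair form of the
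Bogoliubov wave function \cite{RC}, but it makes no reference to a
condensate.  Set
\begin{equation}
\Lambda=n^{7/15},\qquad\nu=n^{17/15},\qquad
\delta=n^3/\Lambda=n^{38/15}.
\end{equation}
Let $\chi(x)$ be the normalized Gaussian with $\hat\chi^2=\theta$, so
that $\chi\leq K\Lambda^3\ll\nu$.  For a configuration of particles, let
$\sigma(x)=\sum_i\chi(x-x_i)-n$, and let $s(x)$ be $\sigma(x)$ truncated
at the values $\pm\nu$.  Angular brackets now include an average over
$x$, so that $\langle\sigma^2\rangle=V$.  Functions of $k$ act on
functions of $x$ as Fourier multipliers.  Let $p(k)$ be real and radial,
and suppose that $p$ and $n^{1/2}p/k$ are Fourier transforms of measures
of total variation at most $K$.  We claim that
\begin{equation}
\label{ineq}
T+\langle\sigma\,ps\rangle+n\langle s\,p^2k^{-2}s\rangle
-n\int_k\theta p\geq-\Ot(\delta).
\end{equation}

Define the vector field $\bB=\nabla\nabla^{-2}ps$.  As $p(0)=0$, it has
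$\nabla\cdot\bB=ps$, which is bounded by $K\nu$.  For a configuration
$Y$ of $N-1$ particles, denote this field by $\bB_Y$, and put
$\phi(x,Y)=N^{1/2}\int\dd^3y\,\chi(x-y)\Psi(y,Y)$.  An integration by
parts gives
\begin{equation}
0\leq L^{-3}\int\dd^3x\,\dd Y\,|\nabla\phi-\bB_Y\phi|^2
=T+L^{-3}\int\dd^3x\,\dd Y\left(\nabla\cdot\bB_Y+\bB_Y^2\right)\phi^2 .
\end{equation}
The difference $N\int\dd^3y\,\chi(x-y)\Psi^2(y,Y)-\phi^2$ is
nonnegative, and its integral per unit volume is $\int_k(1-\theta)n(k)$.
With Eq.~(\ref{crude}) and $\nabla\cdot\bB_Y+\bB_Y^2\geq-K\nu$, we
obtain
\begin{equation}
\label{step}
0\leq T+\Bigl\langle\sum_i\chi(x-x_i)\left[ps_i+\bB_i^2\right]
\Bigr\rangle+\Ot(\nu n^{3/2}),
\end{equation}
where $s_i$ and $\bB_i$ are computed without particle $i$.  The
difference $d_i=s-s_i$ satisfies $0\leq d_i(x)\leq\chi(x-x_i)$, with
equality on the right wherever $|\sigma(x)|\leq\nu/2$.  Moreover,
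$\sum_i\chi(x-x_i)=n+\sigma$.  The first term in the square brackets
therefore contributes
\begin{equation}
\langle\sigma\,ps\rangle
-\Bigl\langle\sum_i(p\chi)(x-x_i)\,d_i(x)\Bigr\rangle
=\langle\sigma\,ps\rangle-n\int_k\theta p
+O\left(\Lambda^3nV/\nu^2\right).
\end{equation}
Here we used $|p\chi|\leq K\Lambda^3$, and Chebyshev's inequality to
bound the average of $n+\sigma$ over the set $|\sigma|>\nu/2$ by
$KnV/\nu^2$.

For the second term, note that the kernel of $\nabla\nabla^{-2}$ is at
most $K/|x|^2$, while $\|pd_i\|_1\leq K$ and
$\|pd_i\|_\infty\leq K\Lambda^3$.  Hence $|\bB_i-\bB|\leq K\Lambda^2$.
The field $\bB$ is the Riesz transform of $(p/k)s$, and this transform
is bounded on $L^2$ and $L^4$ with norms independent of $L$.  It follows
that $\langle\bB^2\rangle\leq KV/n$ and
$\langle\bB^4\rangle\leq Kn^{-2}\langle s^4\rangle\leq Kn^{-2}\nu^2V$.
By the Cauchy-Schwarz inequality,
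\begin{equation}
\left\langle(n+\sigma)\left(|\bB|+K\Lambda^2\right)^2\right\rangle
\leq n\langle\bB^2\rangle
+K\left[\nu V/n+\Lambda^2(nV)^{1/2}+n\Lambda^4\right].
\end{equation}
Since $V=\Ot(n^{12/5})$, each of the error terms from Eq.~(\ref{step})
onwards is $\Ot(\delta)$.  As
$\langle\bB^2\rangle=\langle s\,p^2k^{-2}s\rangle$, this proves
Eq.~(\ref{ineq}).

Eliminating $T$ with Eq.~(\ref{EG}) and using Eq.~(\ref{upper}), we find
\begin{equation}
\label{Q}
\mathcal{Q}(p)\equiv\alpha V-\langle\sigma\,ps\rangle
-n\langle s\,p^2k^{-2}s\rangle+n\int_k\theta(p-p_0)
\leq\cE-\cE_\mathrm{LHY}+\Ot(\delta)\leq\Ot(\delta).
\end{equation}
We first take $p=p_0$.  For $y>0$, the function $(k^2+y)^{-1/2}$ is a
positive superposition of Gaussians.  Consequently,
\begin{equation}
q(k)\equiv\frac{\sqrt{k^2+4\alpha n}-k}{\sqrt{4\alpha n}}
=\frac{1}{2\sqrt{4\alpha n}}\int_0^{4\alpha n}\frac{\dd y}{\sqrt{k^2+y}}
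\end{equation}
is the Fourier transform of a probability measure.  We have
$p_0/k=(\alpha/n)^{1/2}q$ and $p_0=\alpha-np_0^2/k^2=\alpha(1-q^2)$, so
that $p_0$ is admissible.  Let $e=\sigma-s$ be the part removed by the
truncation.  Then
\begin{equation}
\mathcal{Q}(p_0)=\alpha\langle e^2\rangle
+\alpha\langle e\,(1+q^2)s\rangle\geq\alpha\langle e^2\rangle ,
\end{equation}
because $es=\nu|e|$ and $|q^2s|\leq\nu$ at every point.  Thus
$\langle e^2\rangle=\Ot(\delta)$.  In passing, we also recover the lower
bound \cite{FS} on the energy, in the form
$\cE\geq\cE_\mathrm{LHY}-\Ot(\delta)$.

Next, let $\theta_1$ and $V_1$ be the Gaussian cutoff and the variance
belonging to the smaller scale $\Lambda_1=n^{37/75}$, and put
$\varphi=\theta_1/\theta$, which is again a Gaussian.  For
$|\lambda|\leq1$ the choice $p=p_0+\lambda S_0\varphi$ is admissible,
since $S_0/k=(k^2+4\alpha n)^{-1/2}$ and
$S_0=1-(4\alpha n)^{1/2}qS_0/k$.  With $1+2np_0/k^2=1/S_0$, we get
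\begin{equation}
\mathcal{Q}(p)=\mathcal{Q}(p_0)
-\lambda\Bigl[\langle s\,\varphi s\rangle+\langle e\,S_0\varphi s\rangle
-n\int_k\theta_1S_0\Bigr]
-\lambda^2\Bigl\langle s\,\frac{n\varphi^2}{k^2+4\alpha n}\,s\Bigr\rangle .
\end{equation}
Now $\langle\sigma\,\varphi\sigma\rangle=V_1=\Ot(n\Lambda_1^3)$ and
$\langle e\,\varphi e\rangle=\Ot(\delta)$, with
$\delta\ll n\Lambda_1^3$.  By the Cauchy-Schwarz inequality, the square
bracket equals $V_1-n\int_k\theta_1S_0$ up to
$\Ot((\delta n\Lambda_1^3)^{1/2})$, and the last term is
$\lambda^2\Ot(n\Lambda_1^3)$.  Taking
$\lambda=\pm(\delta/n\Lambda_1^3)^{1/2}$ in Eq.~(\ref{Q}), and using
$\mathcal{Q}(p_0)\geq0$, we conclude that
\begin{equation}
V_1-n\int_k\theta_1S_0=\Ot\left((\delta n\Lambda_1^3)^{1/2}\right)
=\Ot\left(n^{5/2+1/150}\right).
\end{equation}
Since $n^3/\Lambda_1$ is the same power of $n$, Eq.~(\ref{CG}) at the
scale $\Lambda_1$ yields the contact (\ref{C}).  It follows that, for
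$\Lambda=n^{1/4}$, the integral in Eq.~(\ref{tan}) is asymptotic to
$-(128\pi^{1/2}/5)\hbar^2(an)^{5/2}/m$, the value found at one loop in
Ref.~\cite{Schakel}.

The relations (\ref{adiabatic}) require only Eq.~(\ref{pair}).  By the
Hellmann-Feynman theorem,
$\dd\cE/\dd\lambda=\frac12\int v_1\rho_2=\frac12\cC\int v_1f^2+O(n^3)$.
Because $f$ minimizes the right side of Eq.~(\ref{scat}), we have
$\int v_1f^2=8\pi\,\dd a/\dd\lambda$, which gives the adiabatic
relation.  Rescaling the box gives
$3P-2\cE=-\frac12\int(2v+rv')\rho_2$.  Here $-(2v+rv')$ is the
derivative at $\lambda=1$ of the potential $\lambda^{-2}v(r/\lambda)$,
whose scattering length is $\lambda a$.  The right side therefore equals
$\alpha\cC+O(n^3)$, which is the pressure relation.

These estimates also bear on the second order of the loop expansion.
The errors in Eq.~(\ref{adiabatic}) are smaller than the logarithmic
term $\propto n^3\ln(a^3n)$ in the energy \cite{Wu}, so that both
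relations are exact at that order.  For the depletion, Eq.~(\ref{tail})
and the bound $\int_kk^4n(k)\leq Kn^2$ give
\begin{equation}
\int_{k>\Lambda}n(k)=\frac{C}{2\pi^2\Lambda}+O(n^2)
+\Ot\left(n^3/\Lambda^3\right).
\end{equation}
If $\Lambda=n^{\kappa}$ with any fixed $0<\kappa<1/3$, the whole
remainder is $O(n^2)$.  A term $\propto n^2a^3\ln(a^3n)$ in the
condensate density, as proposed in Ref.~\cite{Schakel}, therefore cannot
originate from these wave numbers.  We have not determined the
second-order depletion itself, which Tan \cite{Tan3} found to depend on
short-range details of the potential.

The Tan relations thus hold in the dilute Bose gas beyond the accuracy
of Bogoliubov theory, and they can be used to prove its prediction for
the contact.  The exponent $1/150$ in Eq.~(\ref{C}) is not expected to
be optimal.  Our argument relies on the positivity of the ground state
and on the potential being repulsive and bounded.  It leaves open hard
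cores, nonzero temperatures, and the resonant interactions for which the
three-body terms of Refs.~\cite{BKP,WC} become important.

\end{document}
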